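# Photon horizons of dynamical black holes in QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vacuum polarization deforms the light cone of low frequency photons in curved spacetime. By Shore's horizon theorem the event horizon of a stationary black hole is nevertheless a horizon for photons. Cai found that this property is lost in radiating topological black holes. In this paper we locate the photon horizon of an arbitrary dynamical black hole which settles down to a non-extremal state, without assuming any symmetry or slow evolution. Its displacement from the event horizon is an explicit integral along the horizon generators. The error is of second order in the one-loop coupling where the horizon is smooth, and the formula extends to creases and caustics. Under the null energy condition, and without electromagnetic flux, the displacement is inward and vanishes only if the generators have no expansion or shear. Along a generator born at a caustic it obeys a lower bound independent of the black hole mass. For the radiating topological black holes we find the light cones exactly. They are regular at the apparent horizon, and for positive energy density the photon horizon lies between the apparent and event horizons.

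*Keywords:* Superluminal photon, Gravitational birefringence, Dynamical black hole, Horizon theorem.

## I. Introduction

A black hole is defined by the propagation of light, and quantum field theory in curved spacetime changes this propagation. Drummond and Hathrell [1] showed in 1980 that the one-loop effective action of QED couples the electromagnetic field to the curvature. The photon velocity then depends on the direction and the polarization, and it can exceed unity. One may therefore ask whether such photons can leave a black hole.

Daniels and Shore [2] studied the effect in the Reissner-Nordström and Kerr spacetimes. Shore [3] then proved a "horizon theorem", which he also credits to Gibbons and Perry: along the generators of a stationary event horizon the light cone is unchanged. Cai [4] examined the radiating topological black holes and found that the outgoing radial velocity is shifted at the event horizon. His shift diverges at the apparent horizon, while that of ingoing photons vanishes, a fact which he left unexplained. The position of the true horizon for photons was not determined.

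Similar questions arise in higher curvature gravity. Izumi [5] and Reall, Tanahashi and Way [6] showed that a Killing horizon is characteristic for all graviton polarizations. Izumi also noted, in a maximally symmetric reduction, that gravitons can leave an evaporating black hole. Reall [7] defined a dynamical black hole by the widest propagation cone. Recently Hollands and Urbiks [8] gave conditions under which this horizon is a Killing horizon for stationary solutions of scalar-tensor theories. As far as we know, its position has not been found for a general non-stationary black hole.

All these statements, and ours, concern the characteristics of a truncated field equation. Hollowood and Shore [9] found that in full QED the velocity returns to unity at high frequency. Goon and Hinterbichler [10] gave evidence that the low frequency advance stays below the Compton wavelength. We do not claim that a wavefront of full QED leaves a black hole.

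Here we go beyond these works in three directions. First, we prove a "dynamical horizon theorem". Let an observer with four-velocity $U$ cross the event horizon at $P$. The last photon that escapes is emitted not at $P$ but, to first order, a proper time

$$
\tau=\max_\gamma\frac{\alpha}{360\pi m_e^2}\int_\gamma\big(11R_{\mu\nu}l^\mu l^\nu+4|\Psi_0|\big)\,d\lambda \tag{1.1}
$$

later. Here $\gamma$ runs over the generators leaving $P$, with affine tangent $l$ normalized by $l\cdot U=-1$. We have displayed the case without electromagnetic flux. Ray tracing does not prove (1.1), because the two sheets of the light cone touch, and because event horizons have creases and caustics [11]. Secondly, we draw the consequences, among them a converse of Shore's theorem. Thirdly, we solve Cai's problem exactly.

In section II we obtain the light cone and the estimates that we need. Section III contains the proof of the theorem and section IV its consequences. The radiating topological black holes are treated in section V, and we conclude in section VI.

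## II. Effective action and light cone

We use the signature $(-+++)$ and $G=1$. The effective action is [1,4]

$$
S=-\int d^4x\sqrt{-g}\Big[\tfrac14F^2+\frac{1}{m_e^2}\big(aRF^2+bR_{\mu\nu}F^{\mu\sigma}F^\nu{}_\sigma+cR_{\mu\nu\sigma\tau}F^{\mu\nu}F^{\sigma\tau}\big)-\frac{1}{m_e^4}\big(z(F^2)^2+yF_{\mu\nu}F_{\sigma\tau}F^{\mu\sigma}F^{\nu\tau}\big)\Big], \tag{2.1}
$$

with

$$
(a,b,c)=\frac{\alpha}{720\pi}(-5,26,-2),\qquad (z,y)=\frac{\alpha^2}{180}(-5,14).
$$

As usual, the term quadratic in $\nabla_\mu F^{\mu\nu}$ has been dropped. We put $F=\bar F+\hat F$ and treat the photon field $\hat F$ as a test field on the background $(g,\bar F)$.

The last invariant in (2.1) equals $\frac12(F^2)^2+\frac14(F\cdot{*F})^2$. Hence the quadratic Lagrangian is $\mathcal L=-\frac14[\hat F^2+\epsilon\chi(\hat F,\hat F)]$, where $\chi(\hat F,\hat F)=\chi^{\mu\nu\sigma\tau}\hat F_{\mu\nu}\hat F_{\sigma\tau}$ and

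$$
\begin{aligned}
\epsilon\chi(\hat F,\hat F)={}&\frac{4}{m_e^2}\big(aR\hat F^2+bR_{\mu\nu}\hat F^{\mu\sigma}\hat F^\nu{}_\sigma+cR_{\mu\nu\sigma\tau}\hat F^{\mu\nu}\hat F^{\sigma\tau}\big)\\
&-\frac{4}{m_e^4}\Big\{(2z+y)\big[\bar F^2\hat F^2+2(\bar F\cdot\hat F)^2\big]+\frac y2\big[(\bar F\cdot{*\bar F})(\hat F\cdot{*\hat F})+2({*\bar F}\cdot\hat F)^2\big]\Big\}.
\end{aligned}\tag{2.2}
$$

The number $\epsilon>0$ measures the size of the one-loop terms. For a curvature radius $L$ it is of order $\alpha/(m_eL)^2$ or $\alpha^2\bar F^2/m_e^4$. Our estimates refer to $\epsilon\to0$, and the constants $C$ depend only on bounds for $g$ and $\chi$. The equations of motion are

$$
\nabla_\mu\big(\hat F^{\mu\nu}+\epsilon\chi^{\mu\nu\sigma\tau}\hat F_{\sigma\tau}\big)=0,\qquad d\hat F=0. \tag{2.3}
$$

In an orthonormal frame put $\mathbf D=\partial\mathcal L/\partial\mathbf E$, $\mathbf H=-\partial\mathcal L/\partial\mathbf B$ and $W=(\mathbf D,\mathbf B)$. The energy density $\mathbf E\cdot\mathbf D-\mathcal L$ has the form $\frac12W\cdot\mathsf UW$, and $(\mathbf E,\mathbf H)=\mathsf UW$. The symmetric matrix $\mathsf U$ depends smoothly on $\epsilon\chi$. It is positive for small $\epsilon$, because

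$$
W\cdot\mathsf UW=|W|^2+\tfrac12\epsilon\chi(\hat F,\hat F)+O(\epsilon^2). \tag{2.4}
$$

A plane wave obeys $\omega W=\mathsf J(p)\mathsf UW$, where $\mathsf J(p)(\mathbf E,\mathbf H)=(-p\times\mathbf H,\ p\times\mathbf E)$ is symmetric. So the system is symmetric hyperbolic, and its frequencies are the eigenvalues of $\mathsf U^{1/2}\mathsf J(p)\mathsf U^{1/2}$. The largest one is convex and homogeneous in $p$. We write it as

$$
\omega(p)=|p|\,(1+\epsilon\nu_\epsilon).
$$

For a null vector $l$, with orthonormal transverse vectors $e_1,e_2$, define

$$
X_A^\nu=\chi^{\mu\nu\sigma\tau}l_\mu l_\sigma e_{A\tau},\qquad M_{AB}=2X_A^\nu e_{B\nu}. \tag{2.5}
$$

Let $\mu_+(l)\ge\mu_-(l)$ be the eigenvalues of $M_{AB}$. They are quadratic in the scale of $l$. We need two properties of $\nu_\epsilon$. Take $|p|=1$ and $l=(1,p)$.

(i). *Regularity.* In a frame with one axis along $p$, the frequency matrix is a constant matrix plus $\epsilon$ times a uniformly smooth one. The largest eigenvalue is a Lipschitz function of a symmetric matrix. Therefore $\nu_\epsilon$ is Lipschitz in the position and the direction, uniformly in $\epsilon$.

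(ii). *Expansion.* At $\epsilon=0$ the eigenvalues are $1,0,-1$, each double. The unit eigenvectors with eigenvalue $1$ are the fields $\hat F=l\wedge e/\sqrt2$, with $e$ a unit transverse vector.

Complete $l,e_A$ to a null frame with a vector $n$, and split $\chi=\chi_0+\chi_1$. Here $\chi_1$ carries the components of $\chi$ on the pairs $(l\wedge e_A,l\wedge e_B)$ and $(l\wedge e_A,l\wedge n)$, and no others. Then $|\chi_1|\le C|X|$, and $X$ vanishes for $\chi_0$.

For $\chi_0$, both fields $l\wedge e_A$ are exact plane wave solutions with wave vector $l$. Thus $1$ remains a double eigenvalue. It is separated from the others by a gap, and its eigenspace moves by $O(\epsilon)$. Now add $\epsilon\chi_1$. By (2.4), the perturbation restricted to this eigenspace is $\epsilon M/2+O(\epsilon^2|X|)$. The remainder of first order perturbation theory is $O(\epsilon^2|X|^2)$. Hence

$$
\big|\nu_\epsilon-\tfrac12\mu_+(l)\big|\le C\epsilon|X(l)|. \tag{2.6}
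$$

To evaluate $\mu_\pm$, let $m=(e_1+ie_2)/\sqrt2$, $\Psi_0=C_{lmlm}$ and $\phi_0=\bar F_{lm}$. With $E_A=\bar F_{lA}$, Eq. (2.2) gives

$$
\epsilon M_{AB}=\frac{2bR_{ll}\delta_{AB}+8cR_{lAlB}}{m_e^2}-\frac{(32z+8y)E_AE_B+8y|E|^2\delta_{AB}}{m_e^4}.
$$

Using $R_{lAlB}=\frac12R_{ll}\delta_{AB}+C_{lAlB}$, we obtain

$$
\epsilon\mu_\pm=\frac{11\alpha R_{ll}}{180\pi m_e^2}-\frac{44\alpha^2|\phi_0|^2}{45m_e^4}\pm\left|\frac{\alpha\Psi_0}{45\pi m_e^2}-\frac{4\alpha^2\phi_0^2}{15m_e^4}\right|. \tag{2.7}
$$

This combines the gravitational and electromagnetic shifts given by Shore [3]. The trace-free part of $M_{AB}$ must vanish somewhere on every spherical section of a horizon, since a sphere has no line field. So $\mu_+$ is in general only Lipschitz.

In coordinates with lapse $N$ and shift $\beta$, we call a curve *photon-causal* if

$$
p\cdot\frac{dx}{dt}\le\Omega_\epsilon(p)\equiv N\omega(p)-\beta\cdot p\qquad\text{for all }p. \tag{2.8}
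$$

The allowed velocities form a compact convex set with support function $\Omega_\epsilon$. This is the widest propagation cone, as used by Reall [7]. These curves are also the influence curves of Joly, Métivier and Rauch [12], who prove that a solution vanishes at all points which such curves cannot reach from the support of its data.

From (2.6) we have $\Omega_\epsilon=\Omega_0+\epsilon h+O(\epsilon^2)$. Let $l=d/d\lambda$ be the null vector whose covector has spatial part $p$. Since $dt/d\lambda=|p|/N$,

$$
h\,dt=\tfrac12\mu_+(l)\,d\lambda. \tag{2.9}
$$

## III. Photons near dynamical event horizons

Let $\mathcal H$ be the event horizon of $g$. We use the effective action in a closed neighborhood $\mathcal W$ of $\mathcal H$, and make the following assumptions.

1. The fields $g$ and $\chi$ are smooth. There is a time function $t$ with spacelike level sets, and the part of $\mathcal W$ in any finite time interval is compact.

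2. For $t\ge0$ the horizon is smooth, and $\mathcal W$ is a thin collar $|s|\le s_0$ with coordinates $(t,s,\vartheta)$. The point $\vartheta$ lies on a compact surface. The horizon is $s=0$, the exterior is $s>0$, and $\nabla s=\partial_t$ on $\mathcal H$.

3. In the collar, $g$, $g^{-1}$, $\chi$ and their derivatives are bounded, and the slices are uniformly spacelike.

4. The function $\kappa$ defined on $\mathcal H$ by $\nabla_{\partial_t}\partial_t=\kappa\,\partial_t$ obeys $\kappa\ge\kappa_0>0$ at late times.

This is what we mean by settling down to a non-extremal state. For a Killing horizon in corotating coordinates, $\kappa$ is the surface gravity. We use no field equation or energy condition in this section, and $\mathcal H$ may be singular for $t<0$.

A point is called *visible* if a photon-causal curve in $\mathcal W$ joins it to the part of $\partial\mathcal W$ outside the black hole. The *photon horizon* is the boundary of the visible region. This agrees with the definition by infinity whenever observers on the outer boundary can signal to infinity. We take $s_0$ small but independent of $\epsilon$.

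(i). *Smooth part of the horizon.* On $\mathcal H$ we have $g^{ss}=g^{sA}=0$, $g^{ts}=1$ and $\partial_sg^{ss}=2\kappa$. For the covector $p=ds+q_Ad\vartheta^A$, the null condition then gives $\Omega_0=\kappa s+O(s^2+|q|^2)$.

Let $\eta$ be the supremum of $|X|+|\partial_\vartheta X|$ on $\mathcal H\cap\{t\ge0\}$, with $l=\partial_t$. The two properties of $\nu_\epsilon$ give

$$
\Omega_\epsilon=\kappa s+\epsilon h+O\big(s^2+|q|^2+\epsilon|s|+\epsilon|q|+\epsilon^2\eta\big),\qquad h(t,\vartheta)=\tfrac12\mu_+(\partial_t). \tag{3.1}
$$

As in the treatment of perturbed horizons by Hawking and Hartle [13], we integrate from the future and define

$$
u(t,\vartheta)=\int_t^\infty\exp\Big(-\int_t^{t'}\kappa\,dt''\Big)h(t',\vartheta)\,dt',\qquad \partial_tu=\kappa u-h. \tag{3.2}
$$

Both $h$ and $u$ are bounded by $C\eta$ and have Lipschitz constant at most $C\eta$ in $\vartheta$. Indeed, differentiating the exponential produces only a factor of order $t'-t$. Smoothing $u$ in $\vartheta$ on the scale $\epsilon$ gives a $C^1$ function $u_*$ with

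$$
|u_*-u|\le C\epsilon\eta,\qquad|\partial_\vartheta u_*|\le C\eta,\qquad|\partial_tu_*-\kappa u_*+h|\le C\epsilon\eta. \tag{3.3}
$$

Consider $w=s+\epsilon u_*$. By (2.8), the largest value of $dw/dt$ among photon-causal directions is $\Gamma=\epsilon\partial_tu_*+\Omega_\epsilon(ds+\epsilon\,\partial_\vartheta u_*\,d\vartheta)$. Substituting (3.1) and (3.3), we find that the terms of first order cancel:

$$
\Gamma=\kappa w+O\big(w^2+\epsilon|w|+\epsilon^2\eta\big). \tag{3.4}
$$

We may assume $\kappa\ge\kappa_0$ for all $t\ge0$. Otherwise we multiply $w$ by $e^{\psi(t)}$, with $\psi$ constant at late times and $\kappa+\dot\psi\ge\kappa_0$. For small $s_0$ and $\epsilon$ there is then a constant $K$ such that

$$
\Gamma<0\quad\text{if }w<-K\epsilon^2\eta,\qquad\quad\Gamma\ge\tfrac12\kappa_0\,(w-K\epsilon^2\eta)\quad\text{if }w>K\epsilon^2\eta. \tag{3.5}
$$

In the first region $w$ decreases along every photon-causal curve. No point of it is visible.

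In the second region, choose at each point a velocity in the interior of the allowed set with $dw/dt>\Gamma/2$. This choice remains valid nearby. Since the allowed set is convex, a partition of unity gives a smooth velocity field with the same properties. Along its integral curves $w-K\epsilon^2\eta$ grows exponentially, until they reach $s=s_0$. Every point of this region is visible.

We have proved the first part of the theorem.

> **Dynamical horizon theorem, smooth part.** For small $\epsilon$ and all $t\ge0$, the photon horizon lies in the shell
> $$|s+\epsilon u(t,\vartheta)|\le C\epsilon^2\eta. \tag{3.6}$$
> Points on the outer side of the shell are visible, and points on the inner side are not.

The affine tangent equal to $\partial_t$ at time $t$ is $l=e^{-\int\kappa}\partial_{t'}$. So $\epsilon u$ is the value for this tangent of the covariant quantity

$$
\Delta_\gamma=\frac\epsilon2\int_0^\infty\mu_+(l)\,d\lambda, \tag{3.7}
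$$

taken along the future of the generator $\gamma$.

(ii). *Creases and caustics.* Now let $P$ be any point of $\mathcal H$ with $t_P<1$, and let a timelike world line pass through it. We combine Fermat's principle [14] with Danskin's idea for differentiating a maximum [15].

Choose new spatial coordinates $x$ in which $T=\partial_t|_x$ is timelike and the world line is $x=x_P$. They are needed only patchwise, since the formulas below are invariant under time independent changes of $x$. A curve $(t(\sigma),x(\sigma))$ is photon-causal if and only if

$$
t'\ge\mathcal F_\epsilon(t,x,x')\equiv\max_{p\ne0}\frac{p\cdot x'}{\Omega_\epsilon(p)}.
$$

At $\epsilon=0$ the maximizing direction is unique and continuous in $x'\ne0$. Hence, uniformly on compact sets,

$$
\mathcal F_\epsilon=\mathcal F_0-\epsilon\varphi+o(\epsilon)|x'|,\qquad\varphi=\mathcal F_0\,h/\Omega_0, \tag{3.8}
$$

where $\varphi$ is evaluated at the maximizer and is continuous.

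Let $\gamma=(\sigma,x(\sigma))$, $t_P\le\sigma\le1$, be a generator leaving $P$. Along it put $A=\partial_t\mathcal F_0$, and define

$$
I_\gamma=e^{-\int_{t_P}^1A}\,\frac{u}{\mathcal E_1}+\int_{t_P}^1e^{-\int_{t_P}^\sigma A}\,\varphi\,d\sigma. \tag{3.9}
$$

Here $u$ and $\mathcal E_1=-T\cdot\nabla s$ are taken at $\gamma(1)$. The energy $\mathcal E=-l\cdot T=\Omega_0$ obeys Hamilton's equation $d\mathcal E/dt=\partial_t\Omega_0=-A\mathcal E$. Together with (2.9), this gives

$$
\epsilon I_\gamma=\Delta_\gamma/\mathcal E(P). \tag{3.10}
$$

We first bound the last visible time from below. By (3.6), the point over $x(1)$ with $t=1+\epsilon u/\mathcal E_1-C'\epsilon^2$ is visible for large $C'$. Solve $t'=\mathcal F_\epsilon(t,x,x')$ backward from this point, along the same spatial path $x(\sigma)$. By Gronwall's inequality $\delta=t-\sigma$ is $O(\epsilon)$, and so

$$
\delta'=A\delta-\epsilon\varphi+o(\epsilon).
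$$

The resulting photon-causal curve starts on the world line at $t_P+\epsilon I_\gamma+o(\epsilon)$. This holds for every $\gamma$.

For the upper bound take any sequence $\epsilon\to0$. Take visible points of a fixed short piece of the world line, at times $t_\epsilon$ within $\epsilon^2$ of the supremum. Let $(\sigma,x_\epsilon(\sigma))$ be escaping curves from them. Their velocities are bounded, so a subsequence converges uniformly to a causal curve of $g$.

By the lower bound, the limit starts at or after $P$. It therefore stays in the closed black hole region. In particular, for small $\epsilon$ the curves do not reach the outer boundary before $t=1$. At $t=1$ they have $s\ge-C\epsilon$ by (3.6), so the limit ends on $\mathcal H$. Since $\mathcal H$ is achronal, the limit starts at $P$ and is a generator $\gamma$.

The velocities $x_\epsilon'$ converge weakly in $L^2$. Their speed relative to the slices is at most $1+O(\epsilon)$, while that of $\gamma$ is $1$. So their norms converge as well, and the convergence is strong.

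Now solve $\tilde t'=\mathcal F_0(\tilde t,x_\epsilon,x_\epsilon')$ backward from the point of $\mathcal H$ over $x_\epsilon(1)$. This gives a causal curve of $g$ which ends on $\mathcal H$. It cannot start to the future of $P$, and hence $\tilde t(t_\epsilon)\le t_P$.

Put $\delta=\sigma-\tilde t$. It tends uniformly to zero, by the strong convergence and Gronwall's inequality. From $1\ge\mathcal F_\epsilon(\sigma,x_\epsilon,x_\epsilon')$, (3.8) and (3.6) we get

$$
\delta'\ge A_\epsilon\delta-\epsilon\varphi_\epsilon-o(\epsilon),\qquad\delta(1)\le\epsilon u/\mathcal E_1+o(\epsilon).
$$

Here $A_\epsilon$ is the mean of $\partial_t\mathcal F_0$ between $\tilde t$ and $\sigma$, and $\varphi_\epsilon=\varphi(\sigma,x_\epsilon,x_\epsilon')$. They converge in $L^1$ to $A$ and $\varphi$ along $\gamma$. Integration yields

$$
t_\epsilon-t_P\le\delta(t_\epsilon)\le\epsilon I_\gamma+o(\epsilon).
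$$

The two bounds agree, and they also show that the supremum of $I_\gamma$ is attained. Using (3.10) and passing to proper time, we have the second part. For $t_P\ge1$ it follows directly from (3.6).

> **Dynamical horizon theorem, general points.** Let a world line with four-velocity $U$ cross $\mathcal H$ at any point $P$. It crosses the photon horizon at the proper time
> $$\tau=\max_\gamma\Delta_\gamma+o(\epsilon) \tag{3.11}$$
> after $P$. The maximum is over the generators leaving $P$, normalized by $l\cdot U=-1$.

With (2.7) and $\phi_0=0$ this is Eq. (1.1). The proof used only the symmetries of $\chi$. It therefore applies to any small local modification of the Maxwell constitutive law that derives from an action.

## IV. Photon horizons and energy conditions

We now use the QED coefficients. We write $\mathcal R_{AB}=R_{lAlB}$ for the tidal matrix, whose eigenvalues are $\frac12R_{ll}\pm|\Psi_0|$.

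(i). *Non-expanding horizons.* Suppose that $\mathcal H$ has zero expansion for $t\ge0$. Suppose also that the Einstein equations hold, with the Maxwell field and matter obeying the dominant energy condition as sources. The local results on non-expanding horizons [16] then give

$$
\Psi_0=\Psi_1=\phi_0=R_{ll}=R_{lA}=0.
$$

In (2.2), the curvature terms contribute to $X$ only through these components. The Euler-Heisenberg terms contribute only through $\phi_0$. Hence $\eta=0$, and by (3.6) the two horizons coincide exactly for $t\ge0$. Shore's theorem thus holds beyond first order, and it needs no Killing vector.

(ii). *Converse of the horizon theorem.* Suppose that $R_{ll}\ge0$ and $\phi_0=0$ along a generator. Then

$$
\Delta_\gamma=\frac{\alpha}{360\pi m_e^2}\int_0^\infty\big(11R_{ll}+4|\Psi_0|\big)d\lambda\ \ge0. \tag{4.1}
$$

If $\Delta_\gamma=0$, then $\mathcal R=0$ along $\gamma$. The Jacobi fields of the horizon obey $J''=-\mathcal RJ$, so they are affine functions of $\lambda$. They are bounded in the collar, where $\lambda\to\infty$, and must be constant. Conversely, constant Jacobi fields force $\mathcal R=0$.

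It follows that *for small $\epsilon$ the photon horizon lies strictly inside the event horizon at $P$, unless every generator leaving $P$ has zero expansion and shear throughout its future.* In particular this holds in vacuum. There the velocity shifts of the two polarizations add to zero [3], but the horizon is fixed by the faster one.

Electromagnetic flux acts in the opposite direction. In electrovacuum $R_{ll}=16\pi|\phi_0|^2$, and (2.7) gives

$$
\epsilon\mu_+\le\frac{\alpha|\Psi_0|}{45\pi m_e^2}-\frac{4\alpha(8\alpha-11m_e^2)}{45m_e^4}|\phi_0|^2.
$$

For the electron $m_e^2\ll\alpha$. When the last term dominates, the photon horizon lies outside the event horizon.

(iii). *Generators born at a caustic.* Keep the assumptions of (ii). Let $\gamma$ enter the horizon at $\lambda=0$, where a nonzero Jacobi field $J$ of the horizon vanishes. Let $\Delta(\lambda)$ denote (4.1) with lower limit $\lambda$.

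We adapt Hille's oscillation criterion [17]. Put $k(\lambda)=\frac12R_{ll}+|\Psi_0|$ and $\Pi(\lambda)=\int_\lambda^\infty k$, and suppose that $\lambda\Pi\le q$ for all $\lambda>0$. At late times $J$ is bounded and $J'=O(e^{-\int\kappa})$. So all boundary terms vanish in

$$
\int|J'|^2=\int J\cdot\mathcal RJ\le\int k|J|^2=2\int\Pi\,J\cdot J'\le2q\int\frac{|J||J'|}{\lambda}\le4q\int|J'|^2 .
$$

The last step uses the Schwarz and Hardy inequalities. Thus $q\ge1/4$. Since $11R_{ll}+4|\Psi_0|\ge4k$, we obtain

$$
\sup_{\lambda>0}\ \lambda\,\Delta(\lambda)\ \ge\ \frac{\alpha}{360\pi m_e^2}. \tag{4.2}
$$

The left side does not depend on the normalization of $l$. To first order, $2\lambda\Delta$ is the squared proper time from the caustic point to the displaced horizon. This time therefore comes arbitrarily close to, or exceeds, $\sqrt{\alpha/180\pi}\,m_e^{-1}$, whatever the mass of the black hole.

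(iv). *Area and trapped surfaces.* Consider a smooth family of vacuum metrics with amplitude $\xi$ and $\bar F=0$, equal to the Schwarzschild metric of radius $r_+$ at $\xi=0$. We assume that the bounds of section III hold uniformly, also for derivatives in $\xi$. On $\mathcal H$ write $\Psi_0=\xi\Psi^{(1)}+O(\xi^2)$. We assume that $\Psi^{(1)}$ vanishes for $0\le t\le t_1$ but not identically. This describes a weak wave which arrives after $t_1$.

Here $\eta=O(|\xi|)$, and the shear and expansion of $\mathcal H$ are $O(\xi)$. The Raychaudhuri equation, integrated from the future, then shows that the expansion is $O(\xi^2)$. With $\kappa=1/2r_+$, we have for $0\le t\le t_1$

$$
\epsilon u=\frac{\alpha|\xi|\,e^{\kappa t}}{90\pi m_e^2}\int_{t_1}^\infty e^{-\kappa t'}|\Psi^{(1)}|\,dt'+O(\epsilon\xi^2).
$$

Cut the photon horizon with the ingoing null hypersurface through the section $t$ of $\mathcal H$. Normalize the ingoing tangent by $n\cdot\partial_t=-1$. By (3.6), every crossing occurs at affine distance $\epsilon u+O(\epsilon^2|\xi|)$. The area of a cut of a null hypersurface depends only on its position along the rays, and the ingoing expansion is $-2/r_+ +O(\xi)$. Hence

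$$
\mathcal A_{\rm ph}(t_1)-\mathcal A_{\rm ph}(0)=-\frac{2}{r_+}\big(e^{\kappa t_1}-1\big)\oint\epsilon u(0,\vartheta)\,d\mathcal A+O\big(\xi^2+\epsilon^2|\xi|\big). \tag{4.3}
$$

The first term is negative and of order $\epsilon|\xi|$. So *for $0<|\xi|\ll\epsilon\ll1$ the area of the photon horizon decreases.* This does not conflict with the second law of [18], which is formulated on a null hypersurface of the metric.

The surface at constant affine distance $\delta$ has outgoing expansion $-\delta/r_+^2+O(\xi^2+|\xi|\delta+\delta^2)$. For $\delta=K'\xi^2$ with large $K'$ it is a closed trapped surface. In the same regime it is visible wherever the integral of $|\Psi^{(1)}|$ above is nonzero.

## V. Photons in radiating topological black hole spacetimes

The backgrounds considered by Cai [4] are

$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Sigma_k^2,\qquad f=k-\frac{2M(v)}r+\frac{Q^2(v)}{4\pi r^2}-\frac{\Lambda r^2}3,
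$$

where $d\Sigma_k^2$ has constant curvature $k=1,0,-1$. The electric field is $E=Q/4\pi r^2$, and the null fluid has density $\rho=-\dot f/8\pi r$. A dot and a prime now denote $\partial_v$ and $\partial_r$.

Let the indices $I,J$ refer to the $(v,r)$ plane, and $i,j$ to an orthonormal angular frame. The plane has Gaussian curvature $-f''/2$, and $R=4\Lambda$. The other curvatures are

$$
R_{IiJj}=\Big(-\frac{f'}{2r}g_{IJ}+4\pi\rho\,v_Iv_J\Big)\delta_{ij},\qquad R_{2323}=\frac{k-f}{r^2},
$$

$$
R_{IJ}=(\Lambda-4\pi E^2)g_{IJ}+8\pi\rho\,v_Iv_J,\qquad R_{ij}=(\Lambda+4\pi E^2)\delta_{ij},
$$

with $v_I=\nabla_Iv$. Substitution in (2.2) gives, without approximation,

$$
-2\mathcal L=-Z_1\hat F_{vr}^2+\mathcal G^{IJ}\hat F_{Ii}\hat F_{Ji}+Z_2\hat F_{23}^2,\qquad\mathcal G^{IJ}=Zg^{IJ}+2\zeta\rho\,v^Iv^J. \tag{5.1}
$$

Here $\zeta=8\pi(b+2c)/m_e^2=11\alpha/45m_e^2$. With $Z_0=1+4(4a+b)\Lambda/m_e^2$, the other coefficients are

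$$
\begin{aligned}
Z&=Z_0-\frac{4cf'}{m_e^2r}+\frac{(16z+8y)E^2}{m_e^4},\\
Z_1&=Z_0-\frac{16\pi bE^2+4cf''}{m_e^2}+\frac{(48z+24y)E^2}{m_e^4},\\
Z_2&=Z_0+\frac{16\pi bE^2+8c(k-f)/r^2}{m_e^2}+\frac{16zE^2}{m_e^4}.
\end{aligned}
$$

Take the angular part $p_\perp$ of the wave vector along the direction $2$. The component $a_3$ of the potential decouples. For $p_\perp\neq0$ the other components can be put in the gauge $a_2=0$, where their quadratic form is

$$
p_\perp^2\,\mathcal G^{IJ}a_Ia_J-Z_1(p_va_r-p_ra_v)^2 .
$$

Since $\det\mathcal G^{IJ}=-Z^2$, the two light cones are

$$
\mathcal G^{IJ}p_Ip_J+Z_2\,p_\perp^2=0,\qquad\mathcal G^{IJ}p_Ip_J+\frac{Z^2}{Z_1}\,p_\perp^2=0. \tag{5.2}
$$

They extend to $p_\perp=0$ by continuity. For $\rho=0$, their first order expansion reproduces the orbital velocities of [4].

(i). *Radial photons.* For $p_\perp=0$ both equations become $p_r\,[\,2Zp_v+(Zf+2\zeta\rho)p_r\,]=0$. The rays are

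$$
v=\text{const}\quad\text{(ingoing)},\qquad\qquad\frac{dr}{dv}=\frac f2+\frac{\zeta\rho}{Z}\quad\text{(outgoing)}. \tag{5.3}
$$

The ingoing rays are exactly null. The only correction to the radial cone is $v^Iv^J$, and $\nabla v$ is orthogonal to itself. This explains the absence of a shift noticed in [4].

The outgoing rays are regular at $f=0$. In the frame at constant $r$ used in [4], their velocity is

$$
\frac{Zf+2\zeta\rho}{Zf-2\zeta\rho}=1+\frac{4\zeta\rho}{f}+O(\epsilon^2),
$$

which is Cai's result. Its divergence arises because this frame becomes null at the apparent horizon. The dependence of the first order shift on $k$ and $\Lambda$ comes from the same factor $1/f$.

(ii). *Photon horizon.* Suppose that for $v\ge v_0$ there is a strip $r_1\le r\le r_2$ in which $f'\ge2\kappa_0$, with $f(r_1)<0<f(r_2)$ uniformly. Let $M$, $Q$, $\dot M$ and $\dot Q$ be bounded. We call a point visible if it can signal to $r=r_2$.

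For small $\epsilon$, the right side of the outgoing equation (5.3) has $r$-derivative at least $\kappa_0/2$ and changes sign across the strip. The backward flow thus maps the strip into itself and contracts it. Exactly one solution $r_{\rm ph}(v)$ stays in the strip, and the solutions above it reach $r_2$.

The angular terms in (5.2) are positive. Every photon-causal curve therefore projects into the wedge bounded by the rays (5.3), and cannot cross $r_{\rm ph}$ outward. So $r_{\rm ph}$ is the photon horizon, and it is the same for both polarizations. The event horizon $r_{\rm eh}$ is the corresponding solution for $\zeta=0$.

Let $\bar f'$ be the mean of $f'$ between the two radii. Differentiating $r_{\rm eh}-r_{\rm ph}$ and $f(v,r_{\rm ph})$, and using that both are bounded, we obtain the exact relations

$$
r_{\rm eh}-r_{\rm ph}=\zeta\int_v^\infty e^{-\frac12\int_v^{v'}\bar f'}\,\frac\rho Z\,dv', \tag{5.4}
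$$

$$
f(v,r_{\rm ph})=\int_v^\infty e^{-\frac12\int_v^{v'}f'}\,\rho\Big(8\pi r-\frac{\zeta f'}Z\Big)dv'. \tag{5.5}
$$

The integrands are evaluated on $r_{\rm ph}$. To first order, (5.4) agrees with (4.1).

For $\rho\ge0$ and small $\epsilon$ both integrals are non-negative. With $r_{\rm ah}$ the root of $f$ in the strip, Eqs. (5.3)-(5.5) give

$$
r_{\rm ah}\le r_{\rm ph}\le r_{\rm eh},\qquad\frac{dr_{\rm ph}}{dv}\ge0. \tag{5.6}
$$

For every topology, then, photons can escape from inside the event horizon but not from the trapped region, and the area of the photon horizon does not decrease. The contrast with section IV has a simple origin. A gravitational wave displaces the photon horizon at first order in its amplitude, but changes the area of the event horizon only at second order.

## VI. Conclusion

We have located the horizon of vacuum polarized photons for dynamical black holes without symmetry. It is displaced from the event horizon by the time advance of the faster polarization, accumulated along the future of the horizon generators. At a crease the generator with the largest advance decides. The error is uniformly of second order on the smooth part, and is $o(\epsilon)$ at each other point.

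Shore's theorem is recovered, in exact form, for non-expanding horizons. Under the null energy condition and without electromagnetic flux its converse holds, and generators born at caustics obey the bound (4.2). For the radiating topological black holes the light cones are given exactly by (5.2), which accounts for both the divergence and the unshifted ingoing photons found by Cai.

These results concern the characteristics of Eq. (2.3) on a fixed background. The gravitational displacement is of order $\alpha/m_e^2L$, far below the Compton wavelength, and higher terms of the QED action will modify the exact expressions. The decrease of area in (4.3) is conditional on the stated family of vacuum solutions, which we have not constructed. Finally, our proof needs a positive late time surface gravity, and it leaves open the case of black holes which become extremal.
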